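# The exceptional primes of newforms: an exact description and a square-root bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a non-CM newform of weight $k\ge2$ on $\Gamma_0(N)$. We prove that every prime $\ell$ at which $f$ has small residual Galois image satisfies $\log\ell\le 17k\sqrt N\,(1+\log N)\log(kN)$. The previous general bounds in terms of $k$ and $N$ have $k^2N^{1+o(1)}$ in place of $k\sqrt N(1+\log N)$. We also determine these primes exactly. Apart from some primes at most $\max(5k-4,N+1)$, the exceptional primes in levels dividing $N$ are precisely the prime divisors of an explicit finite list of algebraic numbers. Both results are proved for arbitrary character.

## 1. Introduction

Fix $\overline{\mathbb Q}\subset\mathbb C$. Let $f$ be a newform of weight $k\ge 2$, level $N$ and coefficient field $K_f$. For a place $\lambda\mid\ell$ of $\overline{\mathbb Q}$, let $\bar\rho_{f,\lambda}:G_{\mathbb Q}\to \mathrm{GL}_2(\overline{\mathbb F}_\ell)$ be the semisimple residual representation. Call $\lambda$ *exceptional* for $f$ if $\bar\rho_{f,\lambda}$ is reducible or its image has order prime to $\ell$. Ribet [Ri2] proved that for non-CM $f$ only finitely many $\ell$ occur.

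### Previous results

Billerey and Dieulefait [BD] made Ribet's theorem explicit for trivial character. The reducible case is now understood in terms of Bernoulli numbers, by [BD], Billerey–Menares [BM] and Peaucelle [Pe]. The projective images $A_4,S_4,A_5$ occur only when $\ell\mid N$ or $\ell=O(k)$.

The bottleneck is the dihedral case. There [BD] gives
$$\ell\le\Big(2\big(4.8kN^2(1+\log\log N)\big)^{(k-1)/2}\Big)^{[K_f:\mathbb Q]}.$$
The best general bound I know of is Peaucelle's, valid for $N\geq2$ and any character:
$$\ell\le\Big(2N^{\frac{k-1}2}\max\Big\{\big(\tfrac k3(2\log\log N+2.4)\big)^{\frac{k-1}2},\ \tfrac52N^{\frac{k-1}2}\Big\}\Big)^{[K_f:\mathbb Q]}.$$
Both say that $\log\ell\ll k[K_f:\mathbb Q]\log(kN)$. To obtain a bound in $k$ and $N$, one bounds $[K_f:\mathbb Q]$ by the dimension of the new space. For trivial character this gives $\log\ell\ll k^2N^{1+o(1)}\log(kN)$. Neither bound says which primes are dihedral.

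### New results

Fix $k\geq 2$, $N\geq1$, and a primitive Dirichlet character $\varepsilon$ of conductor dividing $N$ with $\varepsilon(-1)=(-1)^k$. Put
$$w=k-1,\qquad d_\varepsilon=[\mathbb Q(\varepsilon):\mathbb Q].$$
Let $N_*$ be obtained from $N$ by removing the primes $p\,\|\,N$ at which $\varepsilon$ is unramified. Let $\mathcal F$ be the set of non-CM newforms of weight $k$, character $\varepsilon$ and level dividing $N$.

**Theorem 1.** *If $\lambda\mid\ell$ is exceptional for some $f\in\mathcal F$, then*
$$\log\ell\le 17\,d_\varepsilon\,k\sqrt{N_*}\,(1+\log N_*)\log(kN).$$

For trivial character, the factor $k^2N$ is thus replaced by its square root, up to logarithms. For fixed $k$ and $N_*$, the bound on $\ell$ is polynomial in $N$. The older bounds can still be better for an individual form known to have a small coefficient field. For squarefree level and trivial character, [BD] has a sharper special result.

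To describe the primes exactly we need some notation. For a quadratic field $F$, let $\mathcal O$, $D$, $h$ and $\epsilon_F$ be its ring of integers, absolute discriminant, class number and quadratic character. A *datum* is a triple $(F,\mathfrak f,\varphi)$, where $\varphi$ is a primitive character of $(\mathcal O/\mathfrak f)^\times$ such that
$$M:=D\,\mathrm{Nm}\,\mathfrak f\ \text{ divides } N,\qquad \epsilon_F\varphi=\varepsilon\ \text{ on the integers prime to }N .$$

If $F$ is real, let $u>1$ generate its totally positive units.

If $F$ is imaginary, consider the Hecke characters $\psi$ of conductor $\mathfrak f$ with $\psi((\alpha))=\varphi(\alpha)\alpha^{w}$. There are $h$ of them or none. Put
$$\eta(\mathfrak a)=\frac{\psi(\bar{\mathfrak a})}{\psi(\mathfrak a)},\qquad \Omega=|\Delta(\mathcal O)|^{1/12},\qquad \mathcal L_N(\psi)=\frac{\pi^{w-1}L^{(N)}(\eta,1)}{\Omega^{2w}}.$$
Here $\Delta=g_2^3-27g_3^2$, and the superscript $(N)$ removes the Euler factors at primes dividing $N$. Formula (2.3) below expresses $\mathcal L_N(\psi)$ as a finite sum of algebraic numbers.

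Call $\ell$ *admissible* if

- $\ell>5k-4$;
- $\ell\nmid p(p^2-1)$ for every prime $p\mid N$;
- $\ell\nmid h$ for every imaginary quadratic $F$ with $D\mid N$.

Since $h<D$, every prime $\ell>\max(5k-4,N+1)$ is admissible.

**Theorem 2.** *Let $\ell$ be admissible and $\lambda\mid\ell$. Then $\lambda$ is exceptional for some $f\in\mathcal F$ if and only if it divides one of the following nonzero $\lambda$-integral numbers:*

*(a) $B_{k,\chi}\prod_{p\mid N}(\chi(p)p^k-1)$, where $\chi_1,\chi_2$ are Dirichlet characters of conductors $c_1,c_2$ with $c_1c_2\mid N$ and $\chi_1\chi_2=\varepsilon$, and $\chi$ is the primitive character attached to $\chi_1^{-1}\chi_2$;*

*(b) $\varphi(u)u^{w}-1$, for a datum with $F$ real;*

*(c) $\mathcal L_N(\psi)$, for $\psi$ attached to a datum with $F$ imaginary.*

*The three cases correspond to $\bar\rho_{f,\lambda}$ being reducible, induced from a real quadratic field, and induced from an imaginary quadratic field.*

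Case (a) is essentially contained in [BM] and [Pe]. The link with units in (b) goes back to Shimura [Sh1]; see also [Hi2]. The main new point is (c), together with the estimate of its size that gives Theorem 1.

Case (c) rests on a formula for congruence ideals. The series $g=\theta_\psi=\sum\psi(\mathfrak a)e^{2\pi i\,\mathrm{Nm}(\mathfrak a)z}$ is a newform of weight $k$, level $M$ and character $\epsilon_F\varphi$. Every CM newform of weight $k$ has this shape [Ri1]. Let $\mathbb T$ be the full Hecke algebra of $S_k(\Gamma_1(M))$ over $\mathbb Z$, and let $e_g\in\mathbb T\otimes K_g$ be the projector onto $\mathbb Cg$. The congruence ideal of $g$ is
$$\mathfrak c_g=\{x\in\mathcal O_{K_g}: xe_g\in\mathbb T\otimes\mathcal O_{K_g}\}.$$
Let $A\subset\overline{\mathbb Q}$ be the valuation ring of $\lambda$.

**Theorem 3.** *If $\ell>k+1$ and $\ell\nmid p(p^2-1)$ for all $p\mid M$, then $\mathfrak c_gA=h\,\mathcal L_M(\psi)A$ for every $\lambda\mid\ell$.*

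For $\ell$ split in $F$, results of this kind go back to Hida–Tilouine [HT]; see also [Cas, §6.1]. We need inert primes as well. Our proof treats both cases together and uses no Iwasawa theory. It combines Hida's cohomological method [Hi1], a modular-symbol argument in the spirit of [AS], and Sinnott's non-vanishing method [Si], which Lamplugh [La] adapted to CM elliptic curves. For $\mathfrak f=1$, integrality of the normalized Petersson norm of $\theta_\psi$ is studied in [TY].

**Examples.** These use the polynomial $\Phi$ of §2.

1. Let $k=2$, $N=163^2$ and $\varepsilon=1$. There is one datum, with $F=\mathbb Q(\sqrt{-163})$. The classical CM value $\sqrt{163}\,|\Phi(\Omega\mathcal O)|=8688=48\cdot181$ (see [Za, §6]) shows that $181$ is the only admissible dihedral prime.
2. Let $k=13$ and $N=4$. Then $B_{13,\chi_{-4}}=-\frac{13}2\cdot5\cdot13\cdot43\cdot967$ and $\Phi(0,Q,0)=-2^8\cdot3^7\cdot149\,Q^6$. So the exceptional primes above $61$ are exactly $149$ and $967$.

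**Conventions.** Congruences between algebraic numbers are modulo $\lambda$ unless stated otherwise. We write $x\sim y$ for $x\in yA^\times$, and $e(z)=e^{2\pi iz}$. Euler's function is $\phi$. Lattice sums omit $\alpha=0$ and are defined by inserting $|\alpha|^{-2s}$ and continuing to $s=0$.

In §§2–4 we fix $F$ imaginary and $g=\theta_\psi=\sum a_ne(nz)$, and we assume the hypotheses of Theorem 3. In particular $\ell\ge5$. Since $w<\ell-1$,
$$\text{there is }\alpha\equiv1\ (\mathrm{mod}\ M),\text{ prime to }\ell,\text{ with }\alpha^w\not\equiv\bar\alpha^w.\tag{1.1}$$
Hence $\bar\rho_{g,\lambda}=\mathrm{Ind}_F^{\mathbb Q}(\psi\bmod\lambda)$ is irreducible.

## 2. Eisenstein series at CM lattices

### 2.1. The size of $\mathcal L_N(\psi)$

For a lattice $\Lambda$, put
$$P=-12\sum_{\alpha\in\Lambda}\alpha^{-2},\qquad Q=12g_2,\qquad R=-216g_3.$$
At $\Lambda=2\pi i(\mathbb Z\tau+\mathbb Z)$ these equal $E_2^*(\tau)=E_2(\tau)-3/(\pi\,\mathrm{Im}\,\tau)$, $E_4(\tau)$ and $E_6(\tau)$. By Ramanujan's identities [Za, §5], twelve times the Maass–Shimura operator acts as the derivation
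$$\partial P=P^2-Q,\qquad\partial Q=4(PQ-R),\qquad\partial R=6(PR-Q^2).$$

Put $\Phi=\partial^{w-1}P\in\mathbb Z[P,Q,R]$, a polynomial of weight $2w$. In weight $m$, the derivation multiplies the sum of the absolute values of the coefficients by at most $2m$. For $\Phi$ this sum is therefore at most $4^{w-1}(w-1)!$. Termwise differentiation gives
$$\Phi(\Lambda)=-12^w\,w!\,\Big(\frac{\pi}{\operatorname{covol}\Lambda}\Big)^{w-1}\sum_{\alpha\in\Lambda}\frac{(\bar\alpha/\alpha)^w}{|\alpha|^2}.\tag{2.1}$$

Let $\Lambda_0=\Omega\mathcal O$. Since $\Delta(\mathcal O)$ is real, $\Delta(\Lambda_0)=\pm1$.

**Lemma 2.1.** *For every lattice $\Lambda\supset\Lambda_0$, the numbers $\sqrt D\,P(\Lambda)$, $Q(\Lambda)$ and $R(\Lambda)$ are algebraic integers. Hence so is $D^{w/2}\Phi(\Lambda)$.*

*Proof.* The identities $Q^3=j\Delta$ and $R^2=(j-1728)\Delta$ show that $Q(\Lambda_0)$ and $R(\Lambda_0)$ are integral.

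Let $L'$ run over the lattices containing $L=2\pi i(\mathbb Z\tau+\mathbb Z)$ with index $m$. The functions $P(L')-mP(L)$, $Q(L')$, $R(L')$ are
$$a^2E_2(\tau')-mE_2(\tau),\qquad a^4E_4(\tau'),\qquad a^6E_6(\tau'),$$
where $\tau'=(a\tau+b)/c$, $ac=m$ and $0\le b<c$. For each of the three, the elementary symmetric functions over $L'$ are holomorphic forms of level one with integer coefficients. So all three are integral over $\mathbb Z[Q(L),R(L),\Delta(L)]$.

It remains to treat $P(\Lambda_0)$. Taking the pair $\alpha^{-1}\Lambda_0\supset\Lambda_0$ shows that $\alpha(\alpha-\bar\alpha)P(\Lambda_0)$ is integral for $\alpha\in\mathcal O$. Apply this to $\alpha$ and $\alpha+1$, where $\mathcal O=\mathbb Z[\alpha]$, and subtract. ∎

Let $\tau=(-b+\sqrt{-D})/2a$ run over the $h$ reduced CM points of discriminant $-D$. Then $a\le\sqrt{D/3}$. The number of points with given $a$ is at most the number of ideals of norm $a$, hence at most the number of divisors of $a$. Since $1+\log\sqrt{D/3}\le\log D$, we get
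$$h\le\sqrt{D/3}\,\log D,\qquad\sum_\tau\operatorname{Im}\tau\le\tfrac12\sqrt D\,(\log D)^2.\tag{2.2}$$

**Proposition 2.2.** *Let $M\mid N$. There is a nonzero algebraic integer $x$ such that $x/\mathcal L_N(\psi)$ is a unit at all places not dividing $6N\,w!$, and such that the average of $\log|\sigma x|$ over $\sigma\in G_{\mathbb Q}$ is at most*
$$4k\log(kN)+\frac{\pi k}{3h}\sum_\tau\operatorname{Im}\tau .$$

*Proof.* **A finite formula.** Write $\eta((\alpha))=\nu(\alpha)(\bar\alpha/\alpha)^w$. Then $\nu$ is a character of $(\mathcal O/N)^\times$ that is trivial on $(\mathbb Z/N)^\times$. Extend it by zero. Möbius inversion gives
$$\nu=\sum_{v}\sum_{r\mid N}\nu(v)\mu(r)\mathbf 1_{\mathbb Zrv+N\mathcal O},$$
where $v$ runs over $(\mathcal O/N)^\times/(\mathbb Z/N)^\times$.

Let $\mathfrak b$ run over integral ideals prime to $N$ representing the class group. The lattice $\Lambda_{\mathfrak b,v,r}=\mathfrak b\cap(\mathbb Zrv+N\mathcal O)$ contains $N\mathfrak b$ and has covolume $Nr\,\mathrm{Nm}(\mathfrak b)\sqrt D/2$. Write integral ideals as $\alpha\mathfrak b^{-1}$ with $\alpha\in\mathfrak b$, and use (2.1). This gives
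$$\mathcal L_N(\psi)=-\frac{(N\sqrt D/2)^{w-1}}{|\mathcal O^\times|\,12^w\,w!}\sum_{\mathfrak b,v,r}\nu(v)\mu(r)r^{w-1}Y_{\mathfrak b,v,r},\tag{2.3}$$
where
$$Y_{\mathfrak b,v,r}=\eta(\mathfrak b)^{-1}(\mathrm{Nm}\,\mathfrak b)^w\,\Phi(\Omega\Lambda_{\mathfrak b,v,r}).$$
Let $x$ be $(N^2\sqrt D)^w$ times the sum in (2.3). It is nonzero because $L(\eta,1)\neq0$.

**Integrality.** For $0\ne\beta\in\mathfrak b$, the lattice $(N\beta)^{-1}\Lambda_{\mathfrak b,v,r}$ contains $\mathcal O$. So $D^{w/2}(N\beta)^{2w}\Phi(\Omega\Lambda_{\mathfrak b,v,r})$ is integral by Lemma 2.1. In the ring of algebraic integers, the elements $\beta^{2w}$ generate $\mathfrak b^{2w}$, and so does $\eta(\mathfrak b)^{-1}(\mathrm{Nm}\,\mathfrak b)^w$. Hence $x$ is integral.

**Conjugates.** For a lattice $\Lambda$ with algebraic $g_2,g_3$, let $\Lambda^\sigma$ be the lattice with invariants $\sigma g_2,\sigma g_3$. An inclusion of lattices is an isogeny preserving the standard differential. Hence $\Lambda\mapsto\Lambda^\sigma$ preserves inclusions, indices and the property of being an $\mathcal O$-module.

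If $\alpha\Lambda\subset\Lambda$ with $\alpha\notin\mathbb Z$, the distribution relation gives
$$\alpha(\alpha-\bar\alpha)P(\Lambda)=-12\sum_{0\ne t\in\alpha^{-1}\Lambda/\Lambda}\wp(t;\Lambda).$$
So $\sigma\Phi(\Lambda)=\Phi(\Lambda^\sigma)$ for such lattices.

On the standard fundamental domain, the Fourier expansions give $|E_2^*|\le1.6$, $|E_4|\le1.6^2$ and $|E_6|\le1.6^3$. A lattice whose shortest nonzero vector has length $\rho$ therefore satisfies
$$|\Phi(\Lambda)|\le(6.4\,w)^w(2\pi/\rho)^{2w}.$$

Write $\Lambda_0^\sigma=\beta(\mathbb Z\tau+\mathbb Z)$ with $\tau=(-b+\sqrt{-D})/2a$ reduced, and put $y=\operatorname{Im}\tau$. Since $|\Delta(\Lambda_0^\sigma)|=1$, the product formula for $\Delta$ gives $|2\pi/\beta|^2\le1.02\,e^{\pi y/3}$.

The lattice $\beta^{-1}(\Omega\mathfrak b)^\sigma$ is a fractional ideal of norm $\mathrm{Nm}(\mathfrak b)/a$. So every sublattice of $(\Omega\mathfrak b)^\sigma$ has $\rho^2\ge|\beta|^2\mathrm{Nm}(\mathfrak b)/a$. Also $|\sigma\eta(\mathfrak b)|=1$, because a power of $\eta(\mathfrak b)$ has the form $\bar\alpha/\alpha$ with $\alpha\in F$. Thus
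$$|\sigma Y_{\mathfrak b,v,r}|\le(7wa\,e^{\pi y/3})^w.$$
The sum in (2.3) has at most $N^4$ terms. Moreover $a\sqrt D\le N$ and $7w\le k^4$. Hence
$$|\sigma x|\le(7w)^wN^{4w+3}e^{\pi wy/3}\le(kN)^{4k}e^{\pi ky/3}.$$
Finally, $j(\tau)=\sigma j(\mathcal O)$, so each reduced $\tau$ occurs equally often as $\sigma$ varies. ∎

### 2.2. Values at torsion points

Let $C$ be the curve $y^2=4x^3-g_2(\Lambda_0)x-g_3(\Lambda_0)$. It is an elliptic curve over $A$; let $\widetilde C$ be its reduction. Identify $C(\mathbb C)$ with $\mathbb C/\mathcal O$, and write $\wp(z)$ for $\wp(\Omega z;\Lambda_0)$. Reduction is injective on the group $C'$ of torsion points of order prime to $\ell$. Put
$$\mathcal E(z)=\Omega^{-w}\sum_{\alpha\in z+\mathcal O}\alpha^{-w}.$$

**Lemma 2.3.** *(i) We have $\mathcal E(t)\in A$ for all $t\in C'$.*

*(ii) Let $X\subset C'$ be finite and let $c_x\in A$ for $x\in X$, with $\sum c_x=0$ if $w=1$. Then $\sum c_x\mathcal E(z+x)$ is a regular function on the complement of the sections $-x$ in $C/A$. Its reduction has a pole at $-x$ whenever $c_x$ is a unit.*

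*Proof.* We use the classical formulas in [We].

Let $w\ge2$. Away from $0$, the function $\mathcal E$ is $\wp-P(\Lambda_0)/12$ if $w=2$. If $w\geq3$, it is $(-1)^w\wp^{(w-2)}/(w-1)!$, with derivatives taken in the variable $\Omega z$. In both cases it is a polynomial over $A$ in the coordinates of $C$, and its reduction has a pole of order $w$ at $0$. This proves (ii), and (i) for $t\ne0$. For $t=0$, use
$$(a^w-1)\mathcal E(0)=\sum_{0\ne t\in C[a]}\mathcal E(t),$$
with $a$ a primitive root modulo $\ell$.

Let $w=1$. Then $\mathcal E$ is odd and differs from the Weierstrass zeta function by an $\mathbb R$-linear function. For $t\ne0$, the addition theorem says that $\mathcal E(z+t)-\mathcal E(z)-\mathcal E(t)$ is a rational function of $z$, and that
$$\big(\mathcal E(z+t)-\mathcal E(z)-\mathcal E(t)\big)^2=\wp(z)+\wp(t)+\wp(z+t).$$
So $\mathcal E$ induces a homomorphism $C'\to\mathbb C/A$. The target has no prime-to-$\ell$ torsion, which proves (i).

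The same identity now shows that, for $x\ne x_0$ in $X$, the function $\mathcal E(z+x)-\mathcal E(z+x_0)$ is regular away from the sections $-x,-x_0$. It also shows that the reduction has poles at both. Expand the sum in (ii) in these differences, choosing $x_0$ different from the point under consideration. ∎

## 3. Non-vanishing modulo $\lambda$

Let $q\nmid6M\ell h$ be a prime that splits as $\mathfrak q\bar{\mathfrak q}$ in $F$. Identify $\mathcal O_{\mathfrak q}$ with $\mathbb Z_q$. Ray class characters $\xi$ of $\mathfrak q$-power conductor and $q$-power order correspond to characters $\kappa$ of $\mathbb Z_q^\times$ of $q$-power order, by $\xi((\alpha))=\kappa(\alpha)$. Write $\bar\psi$ for the complex conjugate of $\psi$.

**Proposition 3.1.** *For all but finitely many such $\xi$, we have $L^{(M)}(\bar\psi\xi,w)\sim\Omega^w$.*

*Proof.* **Step 1: a sum over torsion points.** Let $\mathfrak b$ run over integral ideals prime to $Mq\ell$ representing the class group, with $\mathcal O$ among them. Write $\mathfrak b^h=(\beta_{\mathfrak b})$, with $\beta_{\mathcal O}=1$. Let $u_{\mathfrak b}\in1+q\mathbb Z_q$ satisfy $u_{\mathfrak b}^h/\beta_{\mathfrak b}\in\mu_{q-1}$. Then $\xi(\mathfrak b)=\kappa(u_{\mathfrak b})$.

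Regard $\varphi$ as a function modulo $M$ that vanishes on non-units, and put
$$U_{\mathfrak b}(z)=\psi(\mathfrak b)^{-1}\sum_{x\in(M\mathfrak b)^{-1}/\mathcal O}\overline{\varphi(Mx)}\,\mathcal E(z+x).$$
Lemma 2.3(ii) applies, since $\varphi$ is odd when $w=1$. For $\zeta\in\mathcal O^\times$ we have $\varphi(\zeta)\zeta^w=1$, and so
$$U_{\mathcal O}(\zeta z)=U_{\mathcal O}(z).\tag{3.1}$$

Let $T=C[\mathfrak q^\infty]\cong\mathbb Q_q/\mathbb Z_q$, identified with its reduction. For $t\in T$ put $\Psi(t)=\sum_{\mathfrak b}U_{\mathfrak b}(u_{\mathfrak b}^{-1}t)$.

Let $\kappa\ne1$ have conductor $q^n$. Choose $n\le n'<n+h$ such that $\mathfrak q^{n'}=(\gamma)$ is principal, and put $t_0=1/\gamma\in T$. Write integral ideals as $\alpha\mathfrak b$, and split $\alpha\in\mathfrak b^{-1}$ into the classes $M\gamma(x+vt_0)$ modulo $M\gamma\mathcal O$. Since $\bar\psi\cdot\mathrm{Nm}^{-w}=\psi^{-1}$, we obtain
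$$\frac{L^{(M)}(\bar\psi\xi,w)}{\Omega^w}=\frac{\overline{\varphi(\gamma)}\,\kappa(M)}{|\mathcal O^\times|(M\gamma)^w}\sum_{v\in(\mathbb Z/q^{n'})^\times}\kappa(v)\Psi(vt_0).\tag{3.2}$$
The prefactor is a unit and the sum lies in $A$. Suppose that the sum vanishes modulo $\lambda$ for infinitely many $\kappa$. From now on we work modulo $\lambda$.

**Step 2: Frobenius.** Choose a finite field $\mathbb F\supset\mu_q$ over which $\widetilde C$, its $\mathcal O$-action and all the $U_{\mathfrak b}$ are defined. Let $q^m\,\|\,(|\mathbb F|-1)$, and assume $n>m$.

The Frobenius of $\mathbb F$ acts on $T$ by some $a\in\mathbb Z_q^\times$, so $\Psi(t)^{|\mathbb F|}=\Psi(at)$. Vanishing of the sum in (3.2) is unchanged if $t_0$ is replaced by another point of $T$ of order $q^{n'}$. Raise the sum repeatedly to the power $|\mathbb F|$. We find that
$$\sum_v\kappa(v)^j\Psi(vt)=0$$
for all $j\equiv1\pmod{q^m}$ and all $t\in T$ of order $q^{n'}$.

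Averaging over $j$ leaves only the terms with $\kappa(v)^{q^m}=1$. These are the $v=\zeta(1+q^{n-m}y)$ with $\zeta\in\mu_{q-1}$. Put $r=n'-n+m$, and define $c:T[q^r]\to\mathbb F^\times$ by $c(yq^{n-m}t_0)=\kappa(1+q^{n-m}y)$. For each index $i=(\mathfrak b,\zeta)$ put
$$u_i=\zeta u_{\mathfrak b}^{-1},\qquad W_i(z)=\sum_{s\in T[q^r]}c(s)\,U_{\mathfrak b}(z+u_is).$$
The averaged relation becomes
$$\sum_iW_i(u_it)=0\qquad\text{for all }t\in t_0+T[q^{n-m}].\tag{3.3}$$
For large $n$, none of these points is a pole. Since $r<m+h$, there are only finitely many pairs $(r,c)$. So one fixed family $(W_i)$ satisfies (3.3) for arbitrarily large $n$.

**Step 3: an identity of functions.** Put $\iota(t)=(u_it)_i$, and let $B$ be the Zariski closure of $\iota(T)$ in the corresponding power of $\widetilde C$. Since $T$ is divisible, $B$ is an abelian variety. Its projections $\pi_i:B\to\widetilde C$ are surjective.

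We claim that $\sum_iW_i\circ\pi_i=0$ on $B$. Otherwise, by (3.3), some proper closed subset $Z\subset B$ contains a translate of $\iota(T[q^j])$ for every $j$. The closed sets
$$\{b\in B:b+\iota(T[q^j])\subset Z\}$$
are nonempty and decreasing, so they have a common point. Then $Z$ contains a translate of the dense set $\iota(T)$, a contradiction.

**Step 4: poles.** If $u_i\in F$, then $u_i^h\beta_{\mathfrak b}$ is a root of unity, so $\mathfrak b$ is principal. Hence $u_i\in F$ exactly when $\mathfrak b=\mathcal O$ and $\zeta\in\mathcal O^\times$. Denote the index $(\mathcal O,1)$ by $0$. By (3.1),
$$|\mathcal O^\times|\,W_0\circ\pi_0=-\sum_{u_i\notin F}W_i\circ\pi_i .$$
By Lemma 2.3(ii), $W_0$ has a pole at $-1/M$.

The poles of $W_i\circ\pi_i$ lie along translates of the reduced identity component $B_i$ of $\ker\pi_i$. Hence $B_i=B_0$ for some $i$ with $u_i\notin F$. Then $\pi_0$ and $\pi_i$ both factor through isogenies from the elliptic curve $B/B_0$. So $b\pi_i=\beta\pi_0$ for some integer $b\neq0$ and some $\beta\in\operatorname{End}\widetilde C$.

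On the infinite group $T$, the endomorphism $\beta$ acts as $bu_i$. It therefore commutes with $\mathcal O$. The centralizer of $F$ in $\operatorname{End}(\widetilde C)\otimes\mathbb Q$ is $F$, in the supersingular case as well as the ordinary one. Thus $u_i=\beta/b\in F$, a contradiction. ∎

## 4. Proof of Theorem 3

Normalize Petersson products by dividing by the index in $\mathrm{PSL}_2(\mathbb Z)$. The index of $\Gamma_1(M)$ is prime to $\ell$. The pairing $(T,H)\mapsto a_1(TH)$ between $\mathbb T$ and the cusp forms with integral coefficients is perfect [DI, §12]. Therefore
$$x\in\mathfrak c_gA\iff x\,\frac{\langle H,g\rangle}{\langle g,g\rangle}\in A\ \text{ for all }H\in S_k(\Gamma_1(M),A).\tag{4.1}$$

Put $\varpi=\Omega/\pi$. By Rankin's formula, $\sum|a_n|^2n^{-w-s}$ has residue $3(4\pi)^k\langle g,g\rangle/(\pi\,w!)$ at $s=1$. Comparing Euler factors gives
$$\sum_{(n,M)=1}|a_n|^2n^{-w-s}=\frac{\zeta_F^{(M)}(s)\,L^{(M)}(\eta,s)}{\zeta^{(M)}(2s)}.$$
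For $p\mid M$ we have $|a_p|^2\in\{0,p^w\}$, and $1\pm1/p$ is a unit. The class number formula therefore yields
$$\langle g,g\rangle\sim h\,\mathcal L_M(\psi)\,\varpi^{2w}.\tag{4.2}$$

### 4.1. The inclusion $h\mathcal L_M(\psi)\in\mathfrak c_gA$

**Lemma 4.1.** *For $\gamma\in\Gamma_1(M)$ and $0\le j\le k-2$, we have $\int_\infty^{\gamma\infty}g(z)z^j\,dz\in\varpi^wA$.*

*Proof.* For $r\in\mathbb Z_{(\ell)}$, the Mellin transform gives
$$J(r):=\int_r^\infty g(z)(z-r)^{k-2}dz=\frac{i^w(w-1)!}{(2\pi)^w}\sum_n a_ne(nr)n^{-s}\Big|_{s=w}.$$
Take class representatives $\mathfrak b$ prime to $M\ell$. The value of the Dirichlet series is
$$\frac1{|\mathcal O^\times|}\sum_{\mathfrak b}\frac{\psi(\mathfrak b)}{(\mathrm{Nm}\,\mathfrak b)^w}\sum_{\alpha\in\mathfrak b^{-1}}\varphi(\alpha)\,e\big(r\,\mathrm{Nm}(\alpha\mathfrak b)\big)\,\bar\alpha^{-w}.$$
The coefficients of the inner sum are periodic modulo an integer prime to $\ell$. So the value is $\Omega^w$ times an $A$-linear combination of values of $\mathcal E$ on $C'$. By Lemma 2.3(i), $J(r)\in\varpi^wA$.

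Let $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}$, and let $t$ be an integer with $\ell\nmid a-ct$. This excludes at most one class modulo $\ell$. Then $\gamma^{-1}t\in\mathbb Z_{(\ell)}$, and modularity gives
$$\int_\infty^{\gamma\infty}g(z)(z-t)^{k-2}dz=(a-ct)^{k-2}J(\gamma^{-1}t)-J(t)\in\varpi^wA.$$
Take $k-1$ such $t$, distinct modulo $\ell$. By the Vandermonde determinant, the polynomials $(z-t)^{k-2}$ span all polynomials of degree at most $k-2$ over $\mathbb Z_{(\ell)}$. ∎

Assume first that $M\ge5$. Let $\mathcal H$ be the parabolic cohomology of $\Gamma_1(M)$ with coefficients in $\mathrm{Sym}^{k-2}\mathbb Z_{(\ell)}^2$, modulo torsion. For a cusp form $H$, let $\omega_H\in\mathcal H\otimes\mathbb C$ be the class of the cocycle
$$\gamma\mapsto\int_\infty^{\gamma\infty}H(z)(X-zY)^{k-2}dz.$$
We use three known facts. For the first two, see [Hi1].

- The classes $\omega_H$ and $\overline{\omega_H}$ give the Eichler–Shimura decomposition of $\mathcal H\otimes\mathbb C$.
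- Since $\ell>k-2$, cup product gives a pairing $[\ ,\ ]:\mathcal H\times\mathcal H\to\mathbb Z_{(\ell)}$. It satisfies $[\omega_H,\omega_{H'}]=0$ and $[\omega_H,\overline{\omega_{H'}}]=c\langle H,H'\rangle$, where $c$ is $\pm(2i)^w$ times the index. In particular $c$ is a unit.
- (Faltings–Jordan [FJ, Theorem 2.1].) Suppose that $\ell>k$, that $\ell\nmid M$, and that $\mathfrak m\mid\ell$ is a maximal ideal of $\mathbb T$ with irreducible residual representation. Then the completion $\mathcal H_{\mathfrak m}$ is free of rank two over $\mathbb T_{\mathfrak m}$.

The first cohomology of each cusp stabilizer is torsion-free, because $\ell>k-2$ and $\ell\nmid2M$. So an integral cocycle that is parabolic over $\mathbb C$ is parabolic integrally. Lemma 4.1 therefore gives $\omega_g\in\varpi^w(\mathcal H\otimes A)$.

The same holds for $g^*=\sum\bar a_ne(nz)$, which is also a newform of level $M$ with CM by $F$. It holds for $\overline{\omega_g}$ and $\overline{\omega_{g^*}}$ too, because $\varpi$ is real and Lemma 4.1 is valid at every place above $\ell$.

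For $v\in\mathcal H\otimes\mathbb C$ we have
$$e_gv=\frac{[v,\overline{\omega_g}]}{[\omega_g,\overline{\omega_g}]}\,\omega_g+\frac{[v,\omega_{g^*}]}{[\overline{\omega_{g^*}},\omega_{g^*}]}\,\overline{\omega_{g^*}}.$$
Both denominators are $\sim\langle g,g\rangle$. By (4.2), $h\mathcal L_M(\psi)e_g$ preserves $\mathcal H\otimes A$. The projector $e_g$ is supported at the maximal ideal $\mathfrak m$ attached to $(g,\lambda)$, and $\mathcal H_{\mathfrak m}$ is free. Hence $h\mathcal L_M(\psi)e_g\in\mathbb T\otimes A$.

Now let $M\in\{3,4\}$, and choose a primitive character $\chi$ of conductor $M^2$. Then $g'=g\otimes\chi$ is a CM newform of level $M^4$ with the same $F$, $\eta$ and $\mathcal L$. For $H\in S_k(\Gamma_1(M),A)$, we have $H\otimes\chi\in S_k(\Gamma_1(M^4),A)$ and $e_{g'}(H\otimes\chi)=(e_gH)\otimes\chi$. So $\mathfrak c_{g'}A\subset\mathfrak c_gA$ by (4.1), and the previous case applies.

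### 4.2. The reverse inclusion

By (4.1) and (4.2), it suffices to find $H\in S_k(\Gamma_1(M),A)$ with $\langle H,g\rangle\sim\varpi^{2w}$.

Choose $q$ as in §3 with $q\not\equiv\pm1\pmod\ell$. Put $\xi^c(\mathfrak a)=\xi(\bar{\mathfrak a})$. Applying Proposition 3.1 to both $\mathfrak q$ and $\bar{\mathfrak q}$, choose $\xi\neq1$, of conductor $\mathfrak q^n$, with
$$L^{(M)}(\bar\psi\xi,w)\sim L^{(M)}(\bar\psi\xi^c,w)\sim\Omega^w.$$
The series
$$\theta=\sum_{(\mathfrak a,M\mathfrak q)=1}\xi(\mathfrak a)e(\mathrm{Nm}(\mathfrak a)z)=\sum_m b_me(mz)$$
is a cusp form of weight one, level $M'=M^3q^n$ and character $\epsilon_F\kappa$. Let $\chi=\varphi\kappa^{-1}$, viewed as a Dirichlet character modulo $M'$. It is nontrivial, since it is ramified at $q$. Put
$$G(z)=\frac12\sum_{c,d}\bar\chi(d)(cM'z+d)^{-w}.$$
This is a holomorphic form of weight $w$ and character $\chi$, also for $w=1,2$ [Mi, Ch. 7]. Its expansion is
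$$G=L(w,\bar\chi)+\frac{(-2\pi i/M')^w}{(w-1)!}\sum_{c,m\ge1}m^{w-1}\sum_{d\bmod M'}\bar\chi(d)e(md/M')\,e(cmz).$$
The constant term is $\pi^w/(2(w-1)!\,M'^w)$ times a $\mathbb Z[\chi]$-combination of powers of the numbers $\cot(\pi d/M')$, which lie in $A$. So $H'=\pi^{-w}G\theta$ has coefficients in $A$.

Rankin–Selberg unfolding, as in [Sh2], gives
$$\int_{\Gamma_0(M')\backslash\mathfrak H}G\theta\,\bar g\,y^{k-2}dx\,dy=\frac{(w-1)!}{(4\pi)^w}\Big[L(w+2s,\bar\chi)\sum_m\bar a_mb_m\,m^{-w-s}\Big]_{s=0}.$$
The bracket equals $L^{(M)}(\bar\psi\xi,w+s)\,L^{(M)}(\bar\psi\xi^c,w+s)$. We check this prime by prime:

- At $p\nmid Mq$, it is Rankin's identity together with $\mathrm{Ind}\,\bar\psi\otimes\mathrm{Ind}\,\xi=\mathrm{Ind}(\bar\psi\xi)\oplus\mathrm{Ind}(\bar\psi\xi^c)$.
- At $q$, it follows from $b_{q^j}=\xi(\bar{\mathfrak q})^j$.
- At $p\mid M$, both factors are $1$.

The index of $\Gamma_1(M')$ is prime to $\ell$, so $\langle H',g\rangle\sim\varpi^{2w}$. Let $H$ be the average of $H'|_k\gamma$ over $\gamma\in\Gamma_1(M')\backslash\Gamma_1(M)$. Since $\ell\nmid M'$, the $q$-expansion principle [Ka, §1.6] shows that $H$ has coefficients in $A$. Also $\langle H,g\rangle=\langle H',g\rangle$. This proves Theorem 3. ∎

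## 5. Proof of Theorem 2

Let $\ell$ be admissible. The groups $(\mathbb Z/N)^\times$ and $(\mathcal O/N)^\times$ have order prime to $\ell$. Their characters modulo $\lambda$ therefore lift uniquely, with the same conductor.

### 5.1. Local facts

Let $f$ be a newform of weight $k$, character $\varepsilon$ and level $N_f\mid N$. Put $\bar\rho=\bar\rho_{f,\lambda}$, and let $M$ be its prime-to-$\ell$ conductor. Let $\chi_\ell$ be the cyclotomic character modulo $\ell$.

**(L1)** (Deligne, Fontaine; see [Ed, §2].) If $a_\ell(f)\not\equiv0$, then $\bar\rho|_{G_{\mathbb Q_\ell}}$ has inertial characters $\chi_\ell^w$ and $1$. It then has an unramified quotient with Frobenius eigenvalue $a_\ell(f)$. Otherwise $\bar\rho|_{G_{\mathbb Q_\ell}}$ is irreducible, and its inertial characters are the $w$-th powers of the two fundamental characters of level two.

**(L2)** We have $N_f=MS$ with $S$ squarefree and prime to $M$. For $p\mid S$, the eigenvalues of $\bar\rho(\mathrm{Frob}_p)$ are $a_p(f)$ and $pa_p(f)$.

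Indeed, by Carayol [Ca2] and Livné [Li], $M$ divides $N_f$, and the conductor can drop at a prime with $p^2\mid N_f$ only if $p\equiv\pm1\pmod\ell$. For $p\mid S$, the determinant shows that $\varepsilon$ is unramified at $p$. So $f$ is an unramified twist of Steinberg at $p$.

**(L3)** For $p\nmid S$, the coefficient $a_p(f)$ reduces to the trace of Frobenius on the inertia coinvariants $\bar\rho_{I_p}$.

For $p=\ell$ this follows from (L1). For $p\ne\ell$, $a_p(f)$ is the corresponding trace for the $\lambda$-adic representation [Ca1]. The conductors agree at $p$, and Swan conductors always agree, so the two spaces of coinvariants have the same dimension. The claim is clear in dimension $0$ or $2$. In dimension $1$, the unramified quotient in characteristic zero reduces to $\bar\rho_{I_p}$.

### 5.2. Reducible representations

The number in (a) is nonzero because $\chi(-1)=(-1)^k$. It is $\lambda$-integral because $\ell>k+1$ and $\ell\nmid N$.

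Suppose that $\bar\rho$ is reducible. We follow [BD] and [Pe]. By (L1), $\bar\rho=\chi_1\oplus\chi_2\chi_\ell^w$ with $\chi_1,\chi_2$ as in (a) and $M=c_1c_2$. Assume that the number in (a) is a unit. For $p\mid S$ we then have $\chi(p)p^k\not\equiv1$, so (L2) forces $a_p(f)\equiv\chi_1(p)$.

Let $E_0$ be the Eisenstein series with $n$-th coefficient $\sum_{m\mid n}\chi_1(n/m)\chi_2(m)m^w$ for $n\geq1$, and put
$$E(z)=\sum_{r\mid S}\mu(r)\chi_2(r)r^wE_0(rz).$$
This is a holomorphic modular form, even when $(k,M)=(2,1)$, since then $S>1$. By (L3), $E-f$ has constant $q$-expansion modulo $\lambda$. As $\ell-1\nmid k$, the constant is zero [Ka, §4.4]. So the constant terms of $E$ vanish modulo $\lambda$ at every cusp.

By [BM, Proposition 4], the constant term of $E_0(rz)$ at the cusp $1/c_2$ is $\bar\chi_2(r)r^{-k}\Upsilon$, where
$$\Upsilon\sim B_{k,\chi}\prod_{p\mid M}(\chi(p)p^k-1).$$
For $(k,M)=(2,1)$, the same formula follows from the modularity of $E_2^*$. So the constant term of $E$ at this cusp is $\Upsilon\prod_{p\mid S}(1-1/p)$. This is a unit, a contradiction.

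Conversely, Theorems 1 and 2 of [BM] give the following for $\ell>k+1$ and $M=c_1c_2$. The representation $\chi_1\oplus\chi_2\chi_\ell^w$ arises from a cusp form of weight $k$ and character $\varepsilon$

- of level $M$, if $B_{k,\chi}\prod_{p\mid M}(\chi(p)p^k-1)\equiv0$;
- of level $Mp$, if $p\nmid M\ell$, $\chi(p)p^k\equiv1$ and $(k,M)\ne(2,1)$.

When $(k,M)=(2,1)$, the number in (a) is a unit by admissibility. So if $\lambda$ divides a number in (a), we obtain a newform of level dividing $N$ with reducible reduction. It is non-CM by (1.1).

### 5.3. Irreducible representations

Suppose that $\bar\rho$ is irreducible and that its image has order prime to $\ell$. By (L1), the projective image of inertia at $\ell$ is cyclic of order at least $(\ell-1)/w>5$. By Dickson's classification, the projective image is dihedral of order at least $12$. It has a unique cyclic subgroup of index two, and that subgroup contains the image of inertia.

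So $\bar\rho=\mathrm{Ind}_F^{\mathbb Q}\vartheta$ for a **unique** quadratic field $F$, and $\ell$ is unramified in $F$. Let $\mathfrak f$ be the prime-to-$\ell$ conductor of $\vartheta$. Then $M=D\,\mathrm{Nm}\,\mathfrak f$.

If $\ell$ splits, $\bar\rho|_{G_{\mathbb Q_\ell}}$ is reducible, so we are in the first case of (L1). If $\ell$ is inert, Frobenius interchanges the inertial characters, so we are in the second case. Now apply class field theory and the description of fundamental characters in [Se, §1]. After replacing $\vartheta$ by its conjugate if necessary, we get
$$\vartheta((\alpha))\equiv\varphi(\alpha)\alpha^w\tag{5.1}$$
for all $\alpha$ prime to $\ell\mathfrak f$, with $\alpha$ totally positive if $F$ is real. Here $\varphi$ is a primitive character modulo $\mathfrak f$. Taking determinants gives $\epsilon_F\varphi=\varepsilon$. So $(F,\mathfrak f,\varphi)$ is a datum.

**Real $F$.** Taking $\alpha=u$ in (5.1) shows that $\lambda$ divides the number in (b).

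Conversely, suppose that $\varphi(u)u^w\equiv1$ for a datum with $F$ real. We can choose the sign character $s$ of one of the two real embeddings so that $\alpha\mapsto s(\alpha)\varphi(\alpha)\alpha^w$ is trivial on $\mathcal O^\times$ modulo $\lambda$. For $\alpha=-1$ this holds because $\varphi(-1)=(-1)^k$. If the fundamental unit $u_0>1$ has norm $1$, then $u_0=u$. Otherwise $u=u_0^2$, so $\varphi(u_0)u_0^w\equiv\pm1$, and the two choices of $s$ take opposite values at $u_0$.

Extend the resulting character of principal ideals to a ray class character $\vartheta$ with values in $\overline{\mathbb F}_\ell^\times$. Then $\mathrm{Ind}\,\vartheta$ is tamely ramified at $\ell$, with inertial characters as in (L1). These are distinct, so $\mathrm{Ind}\,\vartheta$ is irreducible. It has Serre weight $k$, conductor $M$ and odd determinant $\varepsilon\chi_\ell^w$.

By Serre's conjecture, proved in [KW], it arises from a newform of weight $k$, level $M$ and character $\varepsilon$. That newform is non-CM, by the uniqueness of $F$.

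**Imaginary $F$.** Let $\psi$ be attached to a datum, and put $g=\theta_\psi$. For $p\mid N$ with $p\nmid M$, put
$$\delta_p=a_p(g)^2-\varepsilon(p)p^{k-2}(p+1)^2.$$
If $p$ splits, then $\prod_{\mathfrak p\mid p}(1-\eta(\mathfrak p)/\mathrm{Nm}\,\mathfrak p)=-\delta_p/(\varepsilon(p)p^k)$. If $p$ is inert, this product and $\delta_p$ are both units. Since $\ell\nmid h$, Theorem 3 gives, at every place above $\ell$,
$$\mathcal L_N(\psi)A=\mathfrak a_gA,\qquad\text{where }\ \mathfrak a_g=\mathfrak c_g\prod_{p\mid N,\ p\nmid M}\delta_p\ \subset\ \mathcal O_{K_g}.\tag{5.2}$$

Suppose that $f\in\mathcal F$ and that $\bar\rho$ is induced from $F$. By (5.1), $\varphi(\zeta)\zeta^w=1$ for $\zeta\in\mathcal O^\times$. So $(\alpha)\mapsto\varphi(\alpha)\alpha^w$ extends to a Hecke character $\psi$. After twisting by a class group character, we may assume $\psi\equiv\vartheta$ (compare [BN]). Then $\bar\rho\cong\bar\rho_{g,\lambda}$.

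If some prime $p$ divides $S$, then $\delta_p\equiv0$ by (L2). If $S=1$, then $f$ and $g$ are distinct newforms of level $M$, and all their coefficients are congruent by (L3). Now $e_g$ acts as $1$ on $g$ and as $0$ on $f$. So $e_g\notin\mathbb T\otimes A$, and $\lambda\mid\mathfrak c_g$. In both cases $\lambda\mid\mathcal L_N(\psi)$ by (5.2).

Conversely, suppose that $\lambda\mid\mathcal L_N(\psi)$. By (5.2) there are two cases.

*Case 1: $\delta_p\equiv0$ for some $p\mid N$ with $p\nmid M$.* This is the level-raising condition at $p$. Since $\bar\rho_{g,\lambda}$ is irreducible, $\ell>k+1$ and $\ell\nmid pM\phi(M)$, the level-raising theorem applies ([Di]; see also [DT, Theorem A]). It gives a newform of weight $k$ and level $pM_1$, for some $M_1\mid M$, with the same residual representation. Its character is congruent to $\varepsilon$, hence equal to $\varepsilon$. It is Steinberg at $p$, so it is non-CM.

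*Case 2: $\lambda\mid\mathfrak c_g$.* Then some eigensystem $\pi\ne\pi_g$ of $\mathbb T$ is congruent to the eigensystem $\pi_g$ of $g$. Otherwise, choose for each $\pi\neq\pi_g$ an operator $T_\pi\in\mathbb T$ with $\pi_g(T_\pi)-\pi(T_\pi)$ a unit. A high power of
$$\prod_{\pi\neq\pi_g}\frac{T_\pi-\pi(T_\pi)}{\pi_g(T_\pi)-\pi(T_\pi)}$$
would equal $e_g$ and lie in $\mathbb T\otimes A$.

So some newform $f\ne g$ of weight $k$ and level dividing $M$ has $\bar\rho_{f,\lambda}\cong\bar\rho_{g,\lambda}$. Its character is again $\varepsilon$.

Suppose that $f=\theta_{\psi'}$ has CM. By uniqueness its field is $F$, and $\psi'$ is congruent either to $\psi$ or to $\mathfrak a\mapsto\psi(\bar{\mathfrak a})$. The second option contradicts (1.1). So $\psi'/\psi$ is a ray class character modulo $M$ that is trivial modulo $\lambda$. The ray class number divides $h\,|(\mathcal O/M)^\times|$, which is prime to $\ell$. Hence $\psi'=\psi$, a contradiction. So $f\in\mathcal F$, and Theorem 2 is proved. ∎

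## 6. Proof of Theorem 1

If $\ell$ is not admissible, then $\ell\le\max(5k-4,N+1)\le(kN)^3$, which is within the bound. Otherwise $\lambda$ divides a number listed in Theorem 2.

Let $o$ be the least common multiple of $2$ and the order of $\varepsilon$, so that $\phi(o)=d_\varepsilon$. We use repeatedly that $\phi(om)\le d_\varepsilon m$.

**Lemma 6.1.** *Every datum satisfies $M\mid N_*$ and $[\mathbb Q(\varphi):\mathbb Q]\le3d_\varepsilon\sqrt{N_*/D}$.*

*Proof.* If $p\,\|\,M$, then exactly one of $\epsilon_F$ and $\varphi|_{\mathbb Z}$ is ramified at $p$. So $\varepsilon$ is ramified at $p$. This shows that $M\mid N_*$.

Let $n$ be the largest rational integer dividing $\mathfrak f$. Then $Dn^2\le N_*$ and $\mathbb Z+\mathfrak f=\mathbb Z+n\mathcal O$. The character $\varphi^o$ is trivial on rational integers, so it factors through $(\mathcal O/n)^\times/(\mathbb Z/n)^\times$.

This group is a product, over $p^a\,\|\,n$, of groups of order $p^{a-1}(p-\epsilon_F(p))$. For odd $p$, that order divides $2m_p$ for some integer $m_p\le p^a$. For $p=2$, it is at most $\frac32\cdot2^a$. So the exponent of the group is at most $3n$. ∎

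**Case (a).** Put $c=\gcd(c_1,c_2)$, so that $c\le\sqrt{N_*}$. The character $\chi_1^o=\chi_2^{-o}$ has conductor dividing $c$. Hence $[\mathbb Q(\chi):\mathbb Q]\le d_\varepsilon\sqrt{N_*}$.

Let $c_0\le N$ be the conductor of $\chi$. We have
$$B_{k,\chi}=c_0^{k-1}\sum_{a=1}^{c_0}\chi(a)B_k(a/c_0),\qquad |B_k(t)|\le k!/12\ \text{ for }0\le t\le1.$$
So $c_0(k+1)!\,B_{k,\chi}$ is a nonzero algebraic integer whose conjugates have absolute value at most $(kN)^{2k}$. The same is true of each $\chi(p)p^k-1$ with $p\mid N$. Taking the norm of whichever one $\lambda$ divides gives
$$\log\ell\le2d_\varepsilon k\sqrt{N_*}\log(kN).$$

**Case (b).** The prime $\ell$ divides the nonzero integer $\prod_\zeta(\zeta u^w-1)(\zeta u^{-w}-1)$, where $\zeta$ runs over the conjugates of $\varphi(u)$. The class number formula gives
$$\log u\le\sqrt D\,L(1,\epsilon_F)\le\sqrt D\,(2+\log D).$$
By Lemma 6.1,
$$\log\ell\le[\mathbb Q(\varphi):\mathbb Q]\log(4u^w)\le6d_\varepsilon k\sqrt{N_*}\,(1+\log N_*).$$
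This suffices, since $17\log(kN)>6$.

**Case (c).** Let $\mathfrak l$ be the prime of $K_g$ below $\lambda$. By (5.2), $\mathfrak l\mid\mathfrak a_g$. Since (5.2) holds at *every* place above $\ell$, the algebraic integer $x$ of Proposition 2.2 is divisible by $\mathfrak l$.

For a Galois number field $L$ containing $K_g$ and $x$, we therefore have $|\mathrm{Nm}_{L/\mathbb Q}\,x|\ge\ell^{[L:K_g]}$. By Proposition 2.2,
$$\log\ell\le[K_g:\mathbb Q]\Big(4k\log(kN)+\frac{\pi k}{3h}\sum_\tau\operatorname{Im}\tau\Big).$$
The saving comes from this inequality, in which the degree is that of the CM form $g$ rather than that of $f$.

If $\sigma$ fixes $F(\varphi)$, then $\sigma\circ\psi$ is one of the $h$ characters attached to the same datum. So, by Lemma 6.1,
$$[K_g:\mathbb Q]\le2h\,[\mathbb Q(\varphi):\mathbb Q]\le6d_\varepsilon h\sqrt{N_*/D}.$$
Using (2.2) and $\log D\le\log(kN)$, we conclude that
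$$\log\ell\le\Big(\frac{24}{\sqrt3}+\pi\Big)d_\varepsilon k\sqrt{N_*}\,\log D\,\log(kN).$$
Since $24/\sqrt3+\pi<17$ and $D\le N_*$, Theorem 1 follows. ∎
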